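\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gw}{\omega}
\newcommand{\gs}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cantor}{2^\gw}
\newcommand{\baire}{\gw^\gw}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\res}{{\restriction}}
\newcommand{\gen}{\mathcal{G}}
\newcommand{\codes}{\mathcal{K}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{Coloring closed graphs without ordering the Vitali classes\footnote{2020 AMS subject classification 03E25, 03E35, 05C15.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

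\begin{document}
\maketitle

\begin{abstract}
Relative to ZF alone, it is consistent with ZF+DC that all closed Noetherian graphs on Polish spaces without perfect cliques are countably chromatic and the Vitali classes cannot be linearly ordered. This answers a question of Zapletal. The Noetherian assumption can be weakened but not removed: there is a closed triangle-free graph on the Cantor space which is countably chromatic exactly when a Vitali set exists.
\end{abstract}

\section{Introduction}

Many closed graphs on Polish spaces are countably chromatic in ZFC, and one may ask how much choice their colorings carry. Zapletal \cite{z:ngraphs} isolated a class of graphs whose colorings do not yield a Vitali set in ZF+DC, and asked whether they also fail to yield a linear ordering of the Vitali classes. In this paper, we give an affirmative answer for a larger class of graphs, and show that the answer does not extend to all closed graphs which ZFC can color.

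\begin{definition}
A \emph{ladder} in a graph $\Gamma$ consists of vertices $u_n,v_n$ for $n\in\gw$ such that $u_m\mathrel\Gamma v_n$ if and only if $m<n$. A graph with no ladder is \emph{ladder-free}.
\end{definition}

\noindent A graph is \emph{Noetherian} \cite{z:ngraphs} if there are no pairwise distinct vertices $u_n,v_n$ for $n\in\gw$ such that each of the two sequences is a clique or an anticlique, and the relation $u_m\mathrel\Gamma v_n$ is equivalent either to $m<n$ or to $m\neq n$. Noetherian graphs are ladder-free.

\begin{definition}
Let $\Gamma$ be a graph on a Polish space $X$. For $A\subseteq X$, let $\Gamma^*(A)$ be the set of all $x\in X$ which are accumulation points of $\{y\in A\colon y\mathrel\Gamma x\}$. The graph is \emph{thin} if $\Gamma^*(A)$ is countable for every countable set $A$.
\end{definition}

\noindent Locally countable graphs are thin, and so are closed ladder-free graphs without perfect cliques (Proposition~\ref{basic}). We claim no novelty for this notion. It is the topological counterpart of the criterion for countable coloring number due to Adams and Zapletal \cite[Theorem 6.2]{adams}, and it is closely related to the left separation studied in \cite{games}.

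\begin{definition}
The \emph{Hamming graph} $\mathbb{H}_\gw$ consists of the pairs of points of $\baire$ which disagree at a single coordinate. Its restriction to $\prod_n(n+1)$ is denoted by $\mathbb{H}_{<\gw}$.
\end{definition}

\begin{theorem}
\label{main}
If ZF is consistent, then each of the following statements about graphs on Polish spaces is consistent with ZF+DC+``there is no linear ordering of the set of Vitali classes.''
\begin{enumerate}
\item Every thin Borel graph whose closure has no perfect clique is countably chromatic.
\item Every closed ladder-free graph with no infinite clique is countably chromatic, and $\mathbb{H}_\gw$ is not.
\item Every thin Borel graph whose closure has a finite bound on the size of cliques is countably chromatic, and $\mathbb{H}_{<\gw}$ is not.
\end{enumerate}
\end{theorem}

\noindent The closest earlier result is \cite[Theorem 1.4]{z:ngraphs}. It gives (2) and (3) for a single closed Noetherian graph on a $\gs$-compact space, assumes an inaccessible cardinal, and has no conclusion about linear orderings. Related models for $\gs$-algebraic graphs, for hypergraphs, and for finite colorings appear in \cite{z:distance, z:vitali, kz}. They rest on the balanced forcing of \cite{lz, z:reloaded} and use an inaccessible cardinal as well. As far as we know, the following answer to \cite[Question 1.7]{z:ngraphs} is new even for a single graph under the assumptions of that question.

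\begin{corollary}
\label{answer}
It is consistent relative to ZF that ZF+DC holds, the Vitali classes cannot be linearly ordered, and a closed Noetherian graph on a Polish space is countably chromatic if and only if it has no perfect clique.
\end{corollary}

\noindent This follows from Theorem~\ref{main}(1) and Proposition~\ref{basic}, and it holds for ladder-free graphs as well. It covers graphs with infinite cliques, such as $\mathbb{H}_\gw$ itself.

The ordering is excluded by the following recurrence principle, which holds in all three of our models.
\begin{itemize}
\item[(R)] If $n\geq 1$, $L\colon\mathbb{R}^n\to\mathbb{R}^n$ is an invertible linear map, $D\subseteq\mathbb{R}^n$ is dense, and $h\colon\mathbb{R}^n\to\gw$ is any function, then the set $\{y\colon\exists d\in D\ h(y)=h(Ly+d)\}$ is not meager.
\end{itemize}
Under (R), for no $n\geq 2$ is there a choice function on the $n$-element sets of Vitali classes; in particular, there is no linear ordering. Indeed, given such a function and a point $y\in\mathbb{R}^n$ with pairwise inequivalent coordinates, let $h(y)$ be the index of the coordinate whose class is chosen. Then (R) fails for $D=\mathbb{Q}^n$ and the cyclic shift $L$.

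For a set $a$ of positive reals, let $\Gamma_{na}$ connect two points of $\mathbb{R}^n$ if their distance is in $a$.

\begin{corollary}
It is consistent relative to ZF that ZF+DC holds, the Vitali classes cannot be linearly ordered, $\Gamma_{na}$ is countably chromatic for every $n\geq 1$ and every $a$ with countable closure, and $\Gamma_{1b}$ is not countably chromatic for any $b$ dense in an interval $(0,\eps)$.
\end{corollary}

\noindent For the graphs $\Gamma_{na}$, use Theorem~\ref{main}(1) and Example~\ref{distance}. If $c$ were a coloring of $\Gamma_{1b}$, then (R) would fail for the identity map $L$, the set $D=\{d\colon |d|\in b$ or $|d|\geq\eps\}$, and the function $h(y)=\langle c(y),\lfloor y/\eps\rfloor\rangle$.

In Theorem~\ref{main}(1), it is not enough to forbid perfect cliques in the graph rather than in its closure, as the Vitali equivalence relation shows. One might still hope that the conclusion holds for every closed graph which is countably chromatic in ZFC. This is false, even for the best behaved spaces and cliques.

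\begin{theorem}
\label{limits}
\begin{enumerate}
\item There is a closed triangle-free graph on the Cantor space which, provably in ZF, is countably chromatic if and only if there is a Vitali set.
\item (ZF+DC) For every analytic graph $\Delta$ there is a closed graph with no perfect clique which is countably chromatic if and only if $\Delta$ is.
\end{enumerate}
\end{theorem}

\noindent The closed graph in (2) is defined explicitly from a code for $\Delta$. Thus the general problem of which graphs can be colored without a Vitali set \cite[Question 1.1]{z:vitali} is as hard for closed graphs as for analytic ones. We do not solve that problem, and we also leave the following open.

\begin{question}
Does Theorem~\ref{main}(2) hold with ``thin'' in place of ``ladder-free''?
\end{question}

The paper is arranged as follows. Section~\ref{observations} develops the properties of thin graphs, and Section~\ref{examples} contains the examples, including the proof of Theorem~\ref{limits}. Section~\ref{control} studies the finite condition coloring poset of Todorcevic \cite{todorcevic}, and Section~\ref{iteration} its iteration of length $\gw_1$. The main new ingredients are Proposition~\ref{rectangle} and Theorem~\ref{recurrence}. Section~\ref{wrapup} builds the models. The idea of iterating this poset and combining the generic colorings into one comes from \cite[Section 6]{z:ngraphs}, where it serves to control a balanced extension of the Solovay model. We pass directly to an inner model of the iterated extension, which is why no large cardinal is needed. For a different use of c.c.c.\ forcing to avoid an inaccessible cardinal, see \cite{hs}.

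We use the set theoretic notation of \cite{jech}. A graph is \emph{closed} if its union with the diagonal is closed, and the \emph{closure} of a graph is the smallest closed graph containing it. The set $\Gamma(x)$ consists of $x$ and its neighbors. Perfect sets are nonempty. The Vitali classes are the cosets of $\mathbb{Q}$ in $\mathbb{R}$, and a Vitali set is a selector for them. Unless stated otherwise, we work in ZFC.

\section{First observations}
\label{observations}

We begin by comparing the classes of graphs from the introduction.

\begin{proposition}
\label{basic}
Let $\Gamma$ be a graph on a Polish space.
\begin{enumerate}
\item If $\Gamma$ is Noetherian, then it is ladder-free.
\item If $\Gamma$ is closed, ladder-free, and has no perfect clique, then it is thin.
\item If $\Gamma$ is thin, then it has no perfect clique.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), consider a ladder. The points $u_n$ have distinct sets of neighbors, so they are pairwise distinct, and so are the points $v_n$. By the symmetry of $\Gamma$, the equality $u_n=v_n$ holds for at most one $n$. Passing to an infinite set of indices, we can make the two sequences disjoint and, by the Ramsey theorem, make each of them a clique or an anticlique. So $\Gamma$ is not Noetherian.

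For (2), suppose that $A$ is countable and $B_0=\Gamma^*(A)$ is not. We construct uncountable sets $B_n$ and points $v_n\in B_n$ and $u_n\in A$ so that
\begin{itemize}
\item $B_{n+1}\subseteq B_n\setminus\Gamma(v_n)$;
\item $u_n$ is connected to all points of $B_{n+1}$, and $u_n\notin\bigcup_{m\leq n}\Gamma(v_m)$.
\end{itemize}
Suppose that $B_n$ is given. Its condensation points which belong to it do not form a clique, since the closure of that clique would be a perfect clique. So there is $v_n\in B_n$ such that some condensation point of $B_n$ lies outside the closed set $\Gamma(v_n)$. Then $B_n\setminus\Gamma(v_n)$ is uncountable. Each of its points lies in $\Gamma^*(A)$ and outside the closed set $\bigcup_{m\leq n}\Gamma(v_m)$, so it has a neighbor in $A$ outside that closed set. A single neighbor $u_n$ serves uncountably many points, and these form $B_{n+1}$. The resulting points $u_n,v_n$ are a ladder.

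For (3), a perfect clique is contained in $\Gamma^*(A)$ for any countable dense subset $A$ of it.
\end{proof}

\noindent Thinness will be used only through the following proposition. It says that a new point stays away from its old neighbors, even at limit stages of an iteration.

\begin{proposition}
\label{separation}
Let $M$ be an inner model of ZFC, let $P_0\subseteq P_1\subseteq\dots$ be a sequence in $M$ of regular subposets of a poset $P\in M$, and let $G\subseteq P$ be generic over $M$. Let $\Gamma$ be a Borel graph on $\baire$ which is coded in $M$ and thin in $M[G]$. Then in $M[G]$, the set $A=\baire\cap\bigcup_nM[G\cap P_n]$ satisfies $\Gamma^*(A)\subseteq A$.
\end{proposition}

\begin{proof}
Otherwise some $p\in P$ forces $\dot x\in\Gamma^*(\dot A)\setminus\dot A$ for some name $\dot x$. Let $K$ be the transitive collapse of a countable elementary submodel of a large structure in $M$ containing all these objects; we keep the same symbols for their collapses. List the open dense subsets of $P$ in $K$ as $D_n$ for $n\in\gw$.

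Working in $M[G]$, choose for $t\in 2^{<\gw}$ filters $G_t\subseteq P$ generic over $K$ and conditions $p_t\in G_t$, starting with $p_\emptyset=p$, so that for all $t\in 2^n$ and $i\in 2$,
\begin{itemize}
\item $p_{ti}\leq p_t$, $p_{ti}\in D_n$, and $G_{ti}\cap P_n=G_t\cap P_n$;
\item $p_{t0}$ and $p_{t1}$ decide some entry of $\dot x$ differently.
\end{itemize}
This is possible because, in the quotient poset $P/(G_t\cap P_n)$, the condition $p_t$ forces $\dot x\notin K[G_t\cap P_n]$. It therefore has two extensions in the quotient which decide some entry of $\dot x$ differently. Put these into generic filters $G_{t0},G_{t1}$ for the quotient, and strengthen them within these filters to meet $D_n$.

For $b\in\cantor$, the conditions $p_{b\res m}$ generate a filter $G_b$ generic over $K$. Every element of $G_b\cap P_n$ belongs to $G_{b\res m}$ for some $m\geq n$, and hence to $G_{b\res n}$. Thus $G_b\cap P_n\subseteq G_{b\res n}\cap P_n$, and equality holds as both filters are generic over $K$. Let $B$ be the countable set $\baire\cap\bigcup_tK[G_t]$. By the forcing theorem and Borel absoluteness, all the points $\dot x/G_b$ belong to $\Gamma^*(B)$. They are pairwise distinct, contradicting thinness.
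\end{proof}

\section{Examples and counterexamples}
\label{examples}

The first example uses a known argument with spheres; see \cite[Section 3]{z:reloaded}.

\begin{example}
\label{distance}
If a set $a$ of positive reals has countable closure, then $\Gamma_{na}$ is contained in a closed thin graph. In particular, it is a thin Borel graph and its closure has no perfect clique.
\end{example}

\begin{proof}
Enlarging $a$, assume that $a\cup\{0\}$ is closed, so that $\Gamma=\Gamma_{na}$ is closed. Let $A$ be countable and $x\in\Gamma^*(A)$. There are spheres passing through $x$, with centers in $A$ and radii in $a$ tending to zero. Their intersection is $\{x\}$, and by the Hilbert basis theorem so is the intersection of finitely many of them. This leaves only countably many possibilities for $x$.
\end{proof}

\noindent The two remaining examples encode a graph which is not closed into a closed one, by attaching auxiliary information to each vertex. For $x,x'\in\cantor$ write $x\triangle x'=\{n\colon x(n)\neq x'(n)\}$, and let $\mathbb{E}_0$ be the graph connecting $x$ and $x'$ if this set is finite and nonempty.

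It is well known that in ZF, a Vitali set exists if and only if $\mathbb{E}_0$ is countably chromatic. Indeed, a Vitali set is interdefinable with a countable coloring of the graph of rational differences on $\mathbb{R}$, or on $[0,1)$. The map $x\mapsto\sum_nx(n)3^{-n}$ is a homomorphism from $\mathbb{E}_0$ to that graph. In the other direction, a homomorphism sends $y\in[0,1)$ to its factorial expansion, with the $n$-th digit written in a binary block whose length depends only on $n$.

\begin{proof}[Proof of Theorem~\ref{limits}(1)]
List the finite subsets of $\gw$ as $d_m$ for $m\in\gw$. Define $\Gamma$ on $\cantor\times\cantor$ by connecting $\langle x,u\rangle$ and $\langle x',u'\rangle$ if the sets $x\triangle x'$ and $u\triangle u'$ are nonempty with the same minimum $n$, called the \emph{level} of the edge, and one of the following holds:
\begin{itemize}
\item[(i)] both $u$ and $u'$ vanish above $n$;
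\item[(ii)] for some $m$, the first nonzero entry above $n$ is at position $n+m+1$ in both $u$ and $u'$, and $x\triangle x'=d_m$.
\end{itemize}

To see that $\Gamma$ is closed, consider edges converging to a pair of distinct vertices. Their levels are bounded, so we may assume that they are all equal. Passing to a subsequence, either all the edges are of type (i), or they are of type (ii) with $m$ tending to infinity, or they are of type (ii) with $m$ constant. The limit is an edge of type (i) in the first two cases, and of type (ii) in the last.

Suppose that $\langle x,u\rangle$, $\langle x',u'\rangle$, $\langle x'',u''\rangle$ form a triangle. Let $n$ be the first position where $u,u',u''$ do not all agree, say $u(n)\neq u'(n)=u''(n)$. Both edges at $\langle x,u\rangle$ have level $n$, and $u$ determines their type and the number $m$. In type (i) we get $u'=u''$, and in type (ii) we get $x'=x''$. In either case the third edge is missing.

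Now work in ZF. Let $e$ be a countable coloring of $\mathbb{E}_0$. Color $\langle x,u\rangle$ by the pair $\langle e(x),u\rangle$ if $u$ is eventually zero, and by $\langle e(x),\emptyset\rangle$ otherwise. This uses countably many colors. The first coordinate separates the ends of edges of type (ii), and the second those of type (i).

Conversely, let $c\colon\cantor\times\cantor\to\gw$ be a coloring of $\Gamma$. By the Baire category theorem, for every $x$ there is a pair $\langle k,s\rangle\in\gw\times 2^{<\gw}$ such that $\{u\colon c(x,u)=k\}$ is dense in $[s]$. Take the first such pair in a fixed enumeration, and set $e(x)=\langle k,s,x\res|s|\rangle$. Suppose that $x\mathrel{\mathbb{E}_0}x'$ and $e(x)=e(x')$. Then $n=\min(x\triangle x')$ is at least $|s|$. Let $x\triangle x'=d_m$, and extend $s$ to a string $t$ of length $n$. By density there are $u\supset t\,0\,0^m1$ and $u'\supset t\,1\,0^m1$ with $c(x,u)=c(x',u')=k$. These two vertices are connected, a contradiction. So $e$ is a coloring of $\mathbb{E}_0$.
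\end{proof}

\noindent The next proof adapts the diagonalization behind Todorcevic's example of an uncountably chromatic closed graph without uncountable cliques; see \cite{tf}.

\begin{proof}[Proof of Theorem~\ref{limits}(2)]
Using a Borel injection and adding isolated vertices, assume that $\Delta$ is a graph on $\baire$. It is the projection of a closed set $F\subseteq(\baire)^3$. Let $X=(\baire)^\gw$, and fix a homeomorphism $u\mapsto\langle u^0,u^1\rangle$ from $\baire$ to $X\times\baire$. For $n\geq 1$ and $p,q\in X$, write $p\to_nq$ if
\[p(i)\res n=q(i)\res n\text{ for all }i<n,\qquad p(n)^0=q,\qquad\langle p(0),q(0),p(n)^1\rangle\in F.\]
Let $\Gamma$ be the symmetrization of the union of these relations. Each $\to_n$ is closed, and the relations approach the diagonal uniformly as $n$ grows, so $\Gamma$ is closed. Each $p$ has at most one $q$ with $p\to_nq$. By the Kuratowski--Ulam theorem, $\Gamma$ is meager in the square of any perfect set, so it has no perfect clique.

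The map $p\mapsto p(0)$ is a homomorphism from $\Gamma$ to $\Delta$, which gives one implication. For the other, let $c\colon X\to\gw\setminus\{0\}$ be a coloring of $\Gamma$. Call $t\in(\baire)^n$, for $n\geq 1$, \emph{rich} if for every $u\in\baire$ some $p\supset t^\frown u$ has color $n$. Every $x\in\baire$ is the first entry of a rich sequence. Otherwise DC yields a point $p$ with $p(0)=x$ such that for every $n\geq 1$, no extension of $p\res(n+1)$ has color $n$, and then $p$ has no color at all.

Let $e(x)$ be the first, in a fixed enumeration, of the finite matrices $\langle t(i)\res n\colon i<n\rangle$ obtained from rich sequences $t$ with $t(0)=x$ and $n=|t|$. Suppose that $x\mathrel\Delta y$ and $e(x)=e(y)$, as witnessed by rich sequences $t$ and $t'$ of length $n$. Choose $q\supset t'$ of color $n$, then $u$ with $u^0=q$ and $\langle x,y,u^1\rangle\in F$, and then $p\supset t^\frown u$ of color $n$. Now $p\to_nq$, a contradiction. So $e$ is a coloring of $\Delta$.
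\end{proof}

\section{The control poset}
\label{control}

To color many graphs at once, we gather them into a single closed graph. A \emph{code} is a symmetric tree $T$ on $\gw\times\gw$ containing all pairs $\langle s,s\rangle$. Removing the diagonal from $[T]$ gives a closed graph $\Gamma_T$ on $\baire$, and every closed graph on $\baire$ arises in this way. The codes form a compact metrizable space; let $Z$ be its product with $\baire$. The graph $\Theta$ on $Z$ connects $\langle T,x\rangle$ and $\langle T',x'\rangle$ if $T=T'$ and $x\mathrel{\Gamma_T}x'$. It is closed.

\begin{definition}
Let $\codes_1$ be the set of codes of graphs with no perfect clique, $\codes_2$ the set of codes of ladder-free graphs with no infinite clique, and $\codes_3$ the set of codes of graphs with a finite bound on the size of cliques. For $j\in\{1,2,3\}$, the \emph{control poset} $Q_j$ consists of the finite partial $\Theta$-colorings from $\codes_j\times\baire$ to $\gw$, ordered by reverse inclusion.
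\end{definition}

\noindent The sets $\codes_j$ are $\Pi^1_1$, hence absolute among transitive models of ZFC, and $\codes_2,\codes_3\subseteq\codes_1$. The union of a generic filter on $Q_j$ colors all ground model points of $\codes_j\times\baire$. The following bookkeeping device is taken from \cite[Section 5]{z:ngraphs}.

\begin{definition}
A \emph{location} of length $k$ is a sequence $\langle O_i,e_i\colon i<k\rangle$ of pairwise disjoint basic open sets $O_i\subseteq Z$ and numbers $e_i$, such that no $\Theta$-edge goes between $O_i$ and $O_{i'}$ if $i\neq i'$ and $e_i=e_{i'}$. A condition is \emph{at} this location if it equals $\{\langle z_i,e_i\rangle\colon i<k\}$ for some $z\in\prod_iO_i$.
\end{definition}

\noindent There are countably many locations, and as $\Theta$ is closed, every condition is at one of them. Once a location is fixed, we identify the conditions at it with the tuples $z\in Z^k$. Two such conditions $z,z'$ are incompatible exactly when $z_i\mathrel\Theta z'_i$ for some $i<k$. The union of finitely many pairwise compatible conditions is a condition.

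\begin{fact}
\label{perfect}
Let $U$ be a nonempty Polish space with no isolated points.
\begin{enumerate}
\item \textnormal{(Mycielski \cite[Theorem 19.1]{kechris})} For every meager set $B\subseteq U^2$ there is a Cantor set $K\subseteq U$ such that no pair of distinct points of $K$ is in $B$.
\item \textnormal{(Galvin \cite[Theorem 19.7]{kechris})} Every partition of the unordered pairs from $U$ into finitely many Borel pieces has a homogeneous Cantor set.
\end{enumerate}
\end{fact}

\begin{proposition}
\label{rectangle}
Let $j\in\{1,2,3\}$, and let $A\subseteq Z^k$ be a nonempty set of conditions of $Q_j$ at one location. There are nonempty relatively open sets $A_0,A_1\subseteq A$ such that every element of $A_0$ is compatible with every element of $A_1$.
\end{proposition}

\begin{proof}
For $z\in Z^k$ and $i<k$, let $f_i(z)=z_i$ and let $g_i(z)$ be the code in $z_i$. Shrinking $2k$ times, find a nonempty relatively open subset $U$ of the closure of $A$ on which each of these functions is either constant or \emph{nowhere constant}, that is, not constant on any nonempty open subset of $U$. Let $I$ be the set of $i$ for which $f_i$ is nowhere constant on $U$. If $I$ is empty, then $U$ is a single point of $A$, and $A_0=A_1=U$ works. So assume that $I\neq\emptyset$; then $U$ is a Polish space with no isolated points.

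For $i\in I$, consider the closed symmetric set $F_i=\{\langle z,z'\rangle\in U^2\colon z'_i\in\Theta(z_i)\}$. If these sets do not cover $U^2$, then a nonempty open rectangle $U_0\times U_1\subseteq U^2$ misses all of them. As the coordinates outside $I$ are constant on $U$, the sets $A\cap U_0$ and $A\cap U_1$ are as required.

Suppose that they do cover $U^2$. For a nowhere constant continuous function, the pairs of points with equal values form a closed nowhere dense set. By Fact~\ref{perfect}(1), there is a Cantor set in $U$ on which all the nowhere constant functions among $f_i,g_i$ are injective. By Fact~\ref{perfect}(2), it contains a Cantor set $K$ with $K^2\subseteq F_i$ for some $i\in I$. Then $g_i$ is constant on $K$, so it must be constant on $U$. Its value $T$ belongs to $\codes_1$, since $U$ meets $A$. But $f_i[K]$ gives a perfect clique in $\Gamma_T$, a contradiction.
\end{proof}

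\noindent In particular, the posets $Q_j$ are c.c.c., as is known from \cite{todorcevic}. An uncountable antichain would contain a nonempty set at one location with no isolated points, and Proposition~\ref{rectangle} would give two distinct compatible conditions in it.

The next proposition is needed only for the Hamming graphs. It adapts the centeredness theorems of \cite[Section 5]{z:ngraphs}, replacing the Noetherian topology by an argument with ladders.

\begin{proposition}
\label{centered}
\begin{enumerate}
\item If $z^n$ for $n\in\gw$ are conditions of $Q_2$ at one location, then some condition forces the generic filter to contain $z^n$ for infinitely many $n$.
\item For all $k,l,m\in\gw$ there is $m'$ with the following property. In any list of $m'$ conditions of $Q_3$ at one location of length $k$, which mention only codes of graphs with no clique of size $l$, some $m$ entries have a common lower bound.
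\end{enumerate}
\end{proposition}

\begin{proof}
Color a pair of conditions at the given location by the least $i<k$ at which their coordinates are $\Theta$-connected, or by $k$ if they are compatible. A homogeneous set of color $i<k$ gives a clique of the same size in a single graph $\Gamma_T$. So (2) follows from the finite Ramsey theorem.

For (1), let $\langle O_i,e_i\colon i<k\rangle$ be the location. By the infinite Ramsey theorem, we may assume that the conditions $z^n$ are pairwise compatible and that each sequence $\langle z^n_i\colon n\in\gw\rangle$ is constant or injective. Suppose that the conclusion fails. We construct infinite sets $\gw=b_0\supseteq b_1\supseteq\dots$, increasing numbers $n_l\in b_l$, points $u_l\in Z$, and indices $i_l<k$ such that $u_l$ is connected to $z^n_{i_l}$ for all $n\in b_{l+1}$, and is not connected to $z^{n_m}_{i_l}$ for any $m\leq l$.

Given $b_l$ and $n_0,\dots,n_l$, the union of the conditions $z^{n_m}$ for $m\leq l$ has an extension $q$ incompatible with $z^n$ for all large $n$. For large $n$, the union of $q$ and $z^n$ is a function, because each coordinate sequence is constant or injective. So there are $u\in\dom(q)$ and $i<k$ with $q(u)=e_i$ and $u\mathrel\Theta z^n_i$. One pair $\langle u_l,i_l\rangle$ works for all $n$ in an infinite set $b_{l+1}\subseteq b_l$. As $q$ is a coloring, $u_l$ is not connected to $z^{n_m}_{i_l}$ for $m\leq l$. This completes the recursion step.

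On an infinite set of numbers $l$ with the same $i_l=i$, the points $u_l$ and $z^{n_l}_i$ form a ladder in $\Theta$. After the first index is dropped, all its vertices lie in one connected component of $\Theta$, so they have the same code. This contradicts the definition of $\codes_2$.
\end{proof}

\section{Iterating the control poset}
\label{iteration}

Fix $j\in\{1,2,3\}$. Let $\langle R_\ga\colon\ga\leq\gw_1\rangle$ be the finite support iteration which uses $Q_j$, as computed in the current model, at even stages, and Cohen forcing at odd stages. It is c.c.c., and with any fixed convention for the choice of names it is definable without parameters.

This section concerns the iteration as computed in a Cohen extension $M'$ of a model $M$ of ZFC. The point is that many different Cohen generic points give the same model $M'$, and therefore the same iteration. Let $Y$ be one of the spaces $\mathbb{R}^n$, $\baire$, $\prod_n(n+1)$, and work in $M'$.

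\begin{definition}
The space $\gen$ consists of all $y\in Y$ which are Cohen generic over $M$ and satisfy $M[y]=M'$, with the topology inherited from $Y$. An object is \emph{definable} if it is definable in $M'$ from parameters in $M$ and a predicate for $M$.
\end{definition}

\noindent The set $\gen$ is definable, and it is nonempty since all countable atomless posets are forcing equivalent. It is invariant under all homeomorphisms of $Y$ coded in $M$.

Say that a function $r\colon\gen\to R_{\gamma+1}$ is \emph{uniform} on a set $O\subseteq\gen$ if the conditions $r(w)\res\gamma$ for $w\in O$ all force the same information about $r(w)(\gamma)$, as follows. For odd $\gamma$, the information is its value. For even $\gamma$, it is a location, and if $j=3$, also a bound on the size of cliques in the graphs whose codes it mentions.

\begin{proposition}
\label{definable}
Let $y\in\gen$.
\begin{enumerate}
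\item Every definable subset of $\gen$ is open in $\gen$.
\item Every condition in $R_\ga$ is equal to $r(y)$ for some definable $r\colon\gen\to R_\ga$.
\item If $\ga$ is a limit and $r\colon\gen\to R_\ga$ is definable, then on some neighborhood of $y$, $r$ agrees with a definable function into $R_\gamma$ for some $\gamma<\ga$.
\item If $r\colon\gen\to R_{\gamma+1}$ is definable, then there are a neighborhood $O$ of $y$ and a definable $r'\colon\gen\to R_{\gamma+1}$ which is uniform on $O$ and satisfies $r'(w)\leq r(w)$ for all $w\in O$.
\end{enumerate}
\end{proposition}

\begin{proof}
A statement about $y$ and parameters in $M$ which holds in $M[y]$ is forced by a basic open neighborhood of $y$. For every $w\in\gen$ in this neighborhood, it holds of $w$ in $M[w]=M'$. This proves (1). For (2), take a Cohen name $\tau\in M$ such that $\tau/y$ is the given condition. Let $r(w)=\tau/w$ if this is in $R_\ga$, and let $r(w)$ be the trivial condition otherwise. For (3), choose $\gamma$ with $r(y)\in R_\gamma$ and apply (1) to the set $\{w\colon r(w)\in R_\gamma\}$. For (4), strengthen $r(y)$ to decide the required information, write the stronger condition as $r'(y)$ using (2), and apply (1).
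\end{proof}

\begin{theorem}
\label{recurrence}
Let $\ga\leq\gw_1$, let $r\colon\gen\to R_\ga$ be definable, and let $y\in\gen$. If $D\subseteq\gen$ is any set in $M'$ which is dense in a neighborhood of $y$, then there is $w\in D$ such that $r(w)$ is compatible with $r(y)$.
\end{theorem}

\begin{proof}
We argue by induction on $\ga$, for all $r,y,D$ at once. The case $\ga=0$ is trivial, and the limit case follows from Proposition~\ref{definable}(3).

Let $\ga=\gamma+1$, and suppose that the statement fails for $r$ and a point $y_0$. For $y\in\gen$ write
\[D_y=\{w\in\gen\colon r(w)\text{ is incompatible with }r(y)\}.\]
Then $D_{y_0}$ is dense in a basic neighborhood $O$ of $y_0$. Stronger conditions remain incompatible, so by Proposition~\ref{definable}(4) we may shrink $O$ and assume that $r$ is uniform on it. The set of $y$ for which $D_y$ is dense in $O$ is definable, hence open. Shrinking $O$ once more, we may assume that
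\begin{itemize}
\item[$(*)$] $D_y$ is dense in $O$ for every $y\in O$.
\end{itemize}

If $\gamma$ is odd, the induction hypothesis gives $w\in D_{y_0}\cap O$ such that $r(w)\res\gamma$ is compatible with $r(y_0)\res\gamma$. By uniformity, $r(w)$ is compatible with $r(y_0)$, a contradiction.

Suppose that $\gamma$ is even. Let $H\subseteq R_\gamma$ be a filter generic over $M'$ containing $r(y_0)\res\gamma$. In $M'[H]$, consider the nonempty set $S=\{w\in O\colon r(w)\res\gamma\in H\}$. For $w\in S$ let $z(w)=r(w)(\gamma)/H$. By uniformity these conditions are at one location, so we view them as points of $Z^k$. Apply Proposition~\ref{rectangle} in $M'[H]$ to the set $\{z(w)\colon w\in S\}$. It gives points $y,v\in S$ and a basic open set $U\subseteq Z^k$ containing $z(v)$ such that $z(y)$ is compatible with $z(w)$ whenever $w\in S$ and $z(w)\in U$.

\begin{claim}
There is $w\in D_y\cap S$ such that $z(w)\in U$.
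\end{claim}

\begin{proof}
The objects $v$ and $D_y$ belong to $M'$, and $U$ is coded by a natural number. Pick a condition $s_0\in H$ below $r(v)\res\gamma$ which forces $r(v)(\gamma)\in U$. It is enough to show in $M'$ that every $s_1\leq s_0$ has an extension which, for some $w\in D_y\cap O$, lies below $r(w)\res\gamma$ and forces $r(w)(\gamma)\in U$.

Choose a definable function $s\colon\gen\to R_\gamma$ with $s(v)=s_1$. The set
\[O'=\{w\in O\colon s(w)\leq r(w)\res\gamma\text{ and }s(w)\Vdash r(w)(\gamma)\in U\}\]
is definable and contains $v$, so it is an open neighborhood of $v$. By $(*)$, the set $D_y\cap O'$ is dense in $O'$. The induction hypothesis, applied to $s$, $v$, and $D_y\cap O'$, gives $w\in D_y\cap O'$ such that $s(w)$ is compatible with $s_1$. A common extension of these two conditions is as required.
\end{proof}

\noindent For $w$ as in the claim, both $r(y)\res\gamma$ and $r(w)\res\gamma$ are in $H$, and the last coordinates $z(y)$ and $z(w)$ are compatible. So $r(y)$ and $r(w)$ are compatible in $R_{\gamma+1}$, contradicting $w\in D_y$.
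\end{proof}

\noindent The corresponding result for the Hamming graphs is easier.

\begin{theorem}
\label{hamming}
Let $\ga\leq\gw_1$, let $r\colon\gen\to R_\ga$ be definable, and let $O\subseteq\gen$ be nonempty and open.
\begin{enumerate}
\item If $j=2$ and $Y=\baire$, then some condition in $R_\ga$ forces that the set $\{w\in O\colon r(w)$ is in the generic filter$\}$ contains an infinite $\mathbb{H}_\gw$-clique.
\item If $j=3$ and $Y=\prod_n(n+1)$, then for every $m$ there is an $\mathbb{H}_{<\gw}$-clique of size $m$ in $O$ whose $r$-image has a lower bound.
\end{enumerate}
\end{theorem}

\begin{proof}
Both items are proved by induction on $\ga$. For $\ga=0$, pick $y\in O$. For all large $n$, the points of $Y$ which agree with $y$ off the coordinate $n$ belong to $O$. They form a clique, which is infinite in (1) and of size $n+1$ in (2). The limit case follows from Proposition~\ref{definable}(3).

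For $\ga=\gamma+1$, use Proposition~\ref{definable}(4) to assume that $r$ is uniform on $O$. If $\gamma$ is odd, append the common value of the last coordinate to the condition given by the induction hypothesis. Suppose that $\gamma$ is even.

In (1), the induction hypothesis gives a generic filter $H\subseteq R_\gamma$ and, in $M'[H]$, an infinite clique $\{w_n\colon n\in\gw\}\subseteq O$ with all $r(w_n)\res\gamma$ in $H$. The conditions $r(w_n)(\gamma)/H$ are at one location. By Proposition~\ref{centered}(1), some condition of $Q_2$ forces the next generic filter to contain them for infinitely many $n$. The conclusion follows.

In (2), uniformity provides the length $k$ of the location and the bound $l$ on cliques. Let $m'$ be as in Proposition~\ref{centered}(2). By the induction hypothesis, there is a clique $a\subseteq O$ of size $m'$ and a lower bound $s$ of $\{r(w)\res\gamma\colon w\in a\}$. Strengthen $s$ to decide an $m$-element set $b\subseteq a$ such that the conditions $r(w)(\gamma)$ for $w\in b$ have a lower bound. The clique $b$ works.
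\end{proof}

\section{Wrapping up}
\label{wrapup}

Fix $j\in\{1,2,3\}$. Let $V$ be a model of ZFC, let $G\subseteq R_{\gw_1}$ be generic over it, and write $M_\ga=V[G\cap R_\ga]$. By the c.c.c., every countable sequence of ordinals in $V[G]$ belongs to $M_\ga$ for some $\ga<\gw_1$. For even $\ga$, let $c_\ga$ be the $\Theta$-coloring of $(\codes_j\times\baire)\cap M_\ga$ added at stage $\ga$, and let $\vec c$ be the sequence of these colorings.

\begin{definition}
The model $N$ consists of the sets hereditarily definable in $V[G]$ from $\vec c$ and a countable sequence of ordinals.
\end{definition}

\noindent As in the construction of the Solovay model \cite[Chapter 26]{jech}, $N$ is a transitive model of ZF. It is closed under countable sequences in $V[G]$, because countably many definitions can be merged into one, and so it satisfies DC. It also contains $\vec c$. By the closure under countable sequences, $N$ and $V[G]$ have the same Borel graphs and agree on thinness, ladders, and the clique conditions of Theorem~\ref{main}.

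\begin{proposition}
\label{coloring}
In $N$, let $\Gamma$ be a thin Borel graph on a Polish space $X$ whose closure has the property defining $\codes_j$. Then $\Gamma$ is countably chromatic.
\end{proposition}

\begin{proof}
The space $X$ is the image of a closed subset of $\baire$ under a continuous bijection \cite[Theorem 7.9]{kechris}. Pull back both $\Gamma$ and its closure, and make the remaining points of $\baire$ isolated vertices. This preserves thinness and the properties defining $\codes_j$. So we may assume that $X=\baire$ and $\Gamma\subseteq\Gamma_T$ for some $T\in\codes_j$.

Choose an even $\ga_0<\gw_1$ such that $M_{\ga_0}$ contains $T$ and a Borel code for $\Gamma$. For even $\ga\geq\ga_0$, let
\[X_\ga=\baire\cap M_\ga=\{x\colon\langle T,x\rangle\in\dom(c_\ga)\}.\]
The sequence of these sets is in $N$, and their union is $\baire$. For $x\in\baire$, let $\ga(x)$ be the least such $\ga$ with $x\in X_\ga$, and let $A_x$ be the union of the preceding sets $X_\gb$.

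We have $x\notin\Gamma^*(A_x)$. This is trivial if $A_x$ is empty. Otherwise, apply Proposition~\ref{separation} over $M_{\ga_0}$ to the remainder of the iteration and its initial segments along a nondecreasing sequence cofinal in the even ordinals of $[\ga_0,\ga(x))$. Hence there is a shortest initial segment $s(x)$ of $x$ such that $[s(x)]$ contains no $\Gamma$-neighbor of $x$ from $A_x$. Put
\[c(x)=\langle s(x),c_{\ga(x)}(T,x)\rangle.\]
The function $c$ is in $N$ and has countable range. Suppose that $x\mathrel\Gamma y$. If $\ga(x)=\ga(y)$, then the second coordinates of $c(x)$ and $c(y)$ differ. If $\ga(y)<\ga(x)$, then $y\in A_x$, so $y\notin[s(x)]$ and the first coordinates differ. Thus $c$ is a coloring.
\end{proof}

\noindent To apply Section~\ref{iteration} to a function in $N$, we cut the iteration just after a late Cohen stage.

\begin{proposition}
\label{reflection}
Let $Y$ be as in Section~\ref{iteration}, let $h\colon Y\to\gw$ be in $N$, and suppose that $V[G]\models\psi(h,u)$ for a formula $\psi$ and a real $u$. There is an odd $\ga<\gw_1$ with $u\in M_\ga$ such that for $M=M_\ga$ and $M'=M_{\ga+1}$, the following holds in $M'$. There are an $R_{\gw_1}$-name $\dot h$, a number $e$, a nonempty open set $O\subseteq\gen$, and a definable function $r\colon\gen\to R_{\gw_1}$ such that
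\[r(w)\Vdash\psi(\dot h,u)\text{ and }\dot h(w)=e\qquad\text{for all }w\in O.\]
\end{proposition}

\begin{proof}
The function $h$ is definable in $V[G]$ from $\vec c$ and a countable sequence $\gs$ of ordinals. Choose an odd $\ga$ with $\gs,u\in M_\ga$; note that $\vec c\res\ga\in M_\ga$ as well. Then $M'$ is a Cohen extension of $M$. The remainder of the iteration is equivalent to $R_{\gw_1}$ as computed in $M'$. So $V[G]=M'[H]$ for a filter $H$ generic for this poset, and the rest of $\vec c$ is, after reindexing, the sequence of colorings added by $H$.

It follows that $h$ is defined in $M'[H]$ by a formula whose only parameters are $H$ and elements of $M$. In particular, the Cohen real added at stage $\ga$ is not a parameter. Let $\dot h$ be a name for the object defined by this formula. Pick $y\in\gen$ and let $e=h(y)$. Some condition in $H$ forces that the formula defines a function, that $\psi(\dot h,u)$ holds, and that $\dot h(y)=e$. Write this condition as $r(y)$ with $r$ definable. The set $O$ of all $w\in\gen$ such that $r(w)$ forces the same statement about $w$ is definable and contains $y$. By Proposition~\ref{definable}(1), it is open.
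\end{proof}

\begin{proposition}
\label{principle}
The model $N$ satisfies (R).
\end{proposition}

\begin{proof}
Suppose that $L,D,h\in N$ form a counterexample; we may assume that $D$ is countable. There is a meager $F_\gs$ set $B\subseteq\mathbb{R}^n$ such that $h(y)\neq h(Ly+d)$ for all $y\notin B$ and $d\in D$. Let $\psi(h,u)$ be this statement, where the real $u$ codes $L$, $D$, and $B$. Apply Proposition~\ref{reflection} with $Y=\mathbb{R}^n$, and pick $y\in O$.

As $y$ is Cohen generic over $M$, it is not in $B$. The maps $x\mapsto Lx+d$ for $d\in D$ are homeomorphisms coded in $M$, so $\{Ly+d\colon d\in D\}\in M'$ is a dense subset of $\gen$. By Theorem~\ref{recurrence}, this set contains a point $w\in O$ such that $r(w)$ and $r(y)$ are compatible. A common extension forces both $\psi(\dot h,u)$ and $\dot h(y)=\dot h(w)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
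The consistency of ZF gives that of ZFC, so we can perform the construction above. For item ($j$) of the theorem, use the model $N$ built from $Q_j$. It satisfies ZF+DC. By Proposition~\ref{principle} it satisfies (R), so as shown in the introduction it has no linear ordering of the Vitali classes. The required colorings exist by Proposition~\ref{coloring}; for $j=2$, the graphs in question are thin by Proposition~\ref{basic}(2).

It remains to treat the Hamming graphs. Suppose that $j=2$ and $h\in N$ is a countable coloring of $\mathbb{H}_\gw$, or that $j=3$ and $h\in N$ is a countable coloring of $\mathbb{H}_{<\gw}$. Apply Proposition~\ref{reflection} to the statement that $h$ is such a coloring. By Theorem~\ref{hamming}, the set $O$ contains two connected points $w,w'$ such that $r(w)$ and $r(w')$ are compatible. A common extension forces that $\dot h$ is a coloring and $\dot h(w)=\dot h(w')=e$. This contradiction completes the proof.
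\end{proof}

\end{document}
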